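\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathcal{S}^p}

\newtheorem*{thmone}{Theorem 1}
\newtheorem*{corone}{Corollary 1}
\newtheorem*{cortwo}{Corollary 2}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Nearly conformal conjugacies]
{Nearly conformal conjugacies between finite index subgroups of
$PSL_2(\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Markovic and \v Sari\'c proved that two finite index subgroups of
$PSL_2(\Z)$ can be conjugate by a circle homeomorphism which is not
M\"obius and whose quasisymmetry constant is as close to $1$ as we wish.
We give a short and elementary proof. It consists of patching together two
covering maps onto the Modular torus that agree near a closed geodesic.
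The argument applies to every arithmetic surface. We also show that the
two subgroups can be chosen to uniformize conformally distinct surfaces,
and we recover the application to the punctured solenoid.
\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal map $F$ of Riemann surfaces, with Beltrami dilatation
$\mu=\bar\partial F/\partial F$, is called $K$-quasiconformal when
$$
\frac{1+|\mu|}{1-|\mu|}\le K
$$
almost everywhere. A $K$-quasiconformal homeomorphism of the unit disc
$\D$ extends to a homeomorphism of the closed disc, and the maps of the
circle $S^1$ that arise in this way are called $K$-quasisymmetric. We
identify $\D$ with the upper half-plane, so that real $2\times2$ matrices
of positive determinant act on it as M\"obius transformations.

Our purpose is to give a simple proof of the main theorem of Markovic and
\v Sari\'c \cite{MS}.

\begin{thmone}
Let $\epsilon>0$. There are finite index subgroups $G_1,G_2$ of
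$PSL_2(\Z)$ and a $(1+\epsilon)$-quasisymmetric map $f:S^1\to S^1$ such
that $fG_1f^{-1}=G_2$ and $f$ is not a M\"obius transformation.
\end{thmone}

Let $G_0$ be the commutator subgroup of $PSL_2(\Z)$. It is torsion free
and of index six, and $T_0=\D/G_0$ is a once punctured torus, the Modular
torus. The groups $G_1$ and $G_2$ that we construct lie in $G_0$. All
coverings in this paper are unbranched.

Theorem 1 was motivated by the Ehrenpreis conjecture: two hyperbolic
Riemann surfaces of finite type, both closed or both punctured, should have
finite covers that are $(1+\epsilon)$-quasiconformally equivalent. Kahn and
Markovic have since proved this for closed surfaces \cite{KM2}, and Luo has
made their theorem effective \cite{L}. For punctured surfaces there is a
version for the normalized Weil--Petersson metric \cite{KM1}, which gives
no bound on the quasiconformal constant. Theorem 1 yields the following
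statement about covers of a single surface.

\begin{corone}[\cite{MS}]
Let $\epsilon>0$. There is a $(1+\epsilon)$-quasiconformal homeomorphism
between two finite covers $M_1$, $M_2$ of $T_0$ whose homotopy class
contains no conformal map.
\end{corone}

\begin{proof}
Put $M_i=\D/G_i$. The extension of $f$ built in Section 3 conjugates $G_1$
to $G_2$, so it descends to a map $M_1\to M_2$. A conformal map homotopic
to it would lift to a M\"obius transformation inducing the same isomorphism
$G_1\to G_2$. This transformation would agree with $f$ on the dense set of
attracting fixed points of $G_1$, and hence on all of $S^1$.
\end{proof}

The proof in \cite{MS} is the only earlier proof of Theorem 1 that we know.
It performs Whitehead moves on the Farey tessellation and on its image
under a small rational translation $A$. It then compares the barycentric
extensions of the two resulting circle maps by compactness arguments, with
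a separate analysis in the cusps. We keep from \cite{MS} the idea of using
a small rational translation $A$ and of intersecting $G_0$ with its
conjugate by $A$. The other ingredients are not needed.

Our translation is along a lift of a simple \emph{closed} geodesic. The
surface $X=\D/(G_0\cap A^{-1}G_0A)$ covers $T_0$ in two ways, by
$z\mapsto z$ and by $z\mapsto Az$. Near a closed geodesic $\alpha\subset X$
the two maps differ by a small rotation of an annulus, so a small
perturbation of the second makes them agree there. Cut two copies of $X$
along $\alpha$, glue them crosswise, and use one map on each copy. The
result is a nearly conformal covering of $T_0$, and its lift to $\D$ is the
required conjugacy. The perturbation has compact support, so there is
nothing to estimate in the cusps.

Geometrically, $M_2$ is obtained from $M_1$ by two opposite
Fenchel--Nielsen twists. Deforming a group by an element that centralizes a
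hypersurface subgroup is the bending construction \cite{JM}. Bending by
arithmetically chosen elements, so as to stay inside a lattice, has been
used to construct thin groups (see \cite{BL}). Cutting and regluing covers
of arithmetic manifolds is familiar from \cite{GPS} and \cite{A}.

The proof of Theorem 1 is contained in Sections 2 and 3. The remaining
sections give consequences. Corollary 1 allows $M_1$ and $M_2$ to be
conformally equivalent by a map in another homotopy class, and in Section 4
we show that this can be avoided. In Section 5 we recall how Theorem 1
implies the following result on the punctured solenoid $\Sol$.

\begin{cortwo}[\cite{MS}]
In the Teichm\"uller space $T(\Sol)$, the orbit of the basepoint under the
modular group has uncountable closure. In particular, this orbit is not
closed.
\end{cortwo}

\section{Translations along a closed geodesic}

Let $\pi:\D\to T_0$ be the projection. Fix a simple closed geodesic $c$ on
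$T_0$, a component $l$ of $\pi^{-1}(c)$, and a generator $\gamma$ of the
stabilizer of $l$ in $G_0$. Let $A_t$ be the hyperbolic translation along
$l$ by the distance $t$, in the direction of $\gamma$, and put
$$
H_t=G_0\cap A_t^{-1}G_0A_t .
$$
Arithmetic enters only through the first lemma.

\begin{lemma}\label{rational}
There are arbitrarily small $t>0$ for which $H_t$ has finite index in
$G_0$.
\end{lemma}

\begin{proof}
Represent $\gamma$ by a matrix in $SL_2(\Z)$ with eigenvalues
$\lambda>1$ and $\lambda^{-1}$. For a positive integer $n$, the integer
matrix $B=nI+\gamma$ has the same eigenvectors as $\gamma$. It therefore
acts as $A_t$, where
$$
t=\log\frac{n+\lambda}{n+\lambda^{-1}}>0,
$$
and $t\to0$ as $n\to\infty$. Let $N=\det B$. If $g=I+Nm\in SL_2(\Z)$ with
$m$ an integer matrix, then $BgB^{-1}=I+Bm(NB^{-1})$ is an integer matrix.
Thus $A_t$ conjugates the principal congruence subgroup of level $N$ into
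$PSL_2(\Z)$. Since $G_0$ has finite index in $PSL_2(\Z)$, it follows that
$A_t$ conjugates a finite index subgroup of $G_0$ into $G_0$.
\end{proof}

Next we modify $A_t$ so that it becomes the identity near its axis.

\begin{lemma}\label{twist}
Let $\epsilon>0$. For all sufficiently small $t>0$ there is a
$(1+\epsilon)$-quasiconformal diffeomorphism $\Psi:\D\to\D$ such that
\begin{enumerate}
\item[(a)] $\Psi=id$ on an open neighborhood $U$ of $l$;
\item[(b)] $\Psi g\Psi^{-1}=A_tgA_t^{-1}\in G_0$ for every $g\in H_t$;
\item[(c)] $\Psi=A_t$ on $S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $c$ is simple, for some $\delta>0$ its $2\delta$-neighborhood is an
annulus, namely the quotient of the $2\delta$-neighborhood of $l$ by
$\langle\gamma\rangle$. Let $U$ be the $\delta$-neighborhood of $l$. The
vector field generating the flow $A_t$ is $\gamma$-invariant, so it
descends to the annulus. Multiply it by a smooth function that has compact
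support in the annulus and equals $1$ on $\pi(U)$, and extend it by zero
to $T_0$. Let $\varphi_t$ be the flow of this field, let $\Phi_t$ be the
flow of its lift to $\D$, and set
$$
\Psi=\Phi_t^{-1}\circ A_t .
$$

The maps $\varphi_t$ equal the identity outside a fixed compact set and
tend to the identity in the $C^1$ topology as $t\to0$. Hence for small $t$
they are $(1+\epsilon)$-quasiconformal, and so are $\Phi_t$ and $\Psi$. The
flow $A_t$ preserves $U$ and has the same generator there as $\Phi_t$,
which gives (a). The map $\Phi_t$ commutes with every element of $G_0$,
in particular with $A_tgA_t^{-1}$, which gives (b). Finally, $\Phi_t$ moves
points by a bounded hyperbolic distance, so it extends to $S^1$ by the
identity. This gives (c).
\end{proof}

\section{Coverings with small dilatations}

We use two standard facts about coverings. A proper local homeomorphism
between connected surfaces is a finite covering. Any two universal
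coverings of a surface differ by a homeomorphism, which can be chosen to
match a given pair of points lying over the same point.

\begin{proof}[Proof of Theorem 1]
Choose $t>0$ for which the conclusions of Lemmas \ref{rational} and
\ref{twist} both hold, and write $A=A_t$ and $H=H_t$. By (b), both of the
maps
$$
\pi,\ \pi\circ\Psi:\D\to T_0
$$
are $H$-invariant. By (a) they agree on $U$, and therefore on the open set
$W=\bigcup_{h\in H}h(U)$.

\medskip
\noindent\emph{Patching the two maps.}
The lines $h(l)$, $h\in H$, are lifts of the simple closed geodesic $c$, so
they form a locally finite family of disjoint geodesics. Color the
complementary regions white and black, giving two regions the same color
exactly when an even number of the lines separate them. An element of $H$
either preserves both colors or exchanges them. The elements that preserve
them form a subgroup $G_1$ of index at most two in $H$. Define
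$P:\D\to T_0$ by
$$
P=\begin{cases}
\pi&\text{on $W$ and on the white regions,}\\
\pi\circ\Psi&\text{on $W$ and on the black regions.}
\end{cases}
$$
The two open sets in this definition cover $\D$, and they meet in $W$,
where the formulas agree. Thus $P$ is well defined, smooth and
$G_1$-invariant.

\medskip
\noindent\emph{The conjugacy.}
Let $p,q,r:\D/G_1\to T_0$ be the maps induced by $\pi$, $\pi\circ\Psi$ and
$P$. The map $p$ is a finite covering. So is $q$, because $\Psi$ conjugates
$G_1$ to $AG_1A^{-1}$, a subgroup of $G_0$ that has finite coarea and hence
finite index. Near each point $r$ coincides with $p$ or with $q$, so $r$ is
a local homeomorphism. It is proper, because for compact $C\subset T_0$ the
closed set $r^{-1}(C)$ lies in the compact set $p^{-1}(C)\cup q^{-1}(C)$.
Hence $r$ is a finite covering, and $P$ is a universal covering of $T_0$.

Fix $z_0\in l$. Since $P(z_0)=\pi(z_0)$, there is a homeomorphism
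$F:\D\to\D$ with
$$
\pi\circ F=P,\qquad F(z_0)=z_0 .
$$
Locally $F$ equals $g$ or $g\circ\Psi$ for some $g\in G_0$, so $F$ is a
$(1+\epsilon)$-quasiconformal diffeomorphism. For $g\in G_1$ we have
$$
\pi\circ FgF^{-1}=P\circ gF^{-1}=P\circ F^{-1}=\pi ,
$$
so $G_2=FG_1F^{-1}$ is a subgroup of $G_0$. The homeomorphism
$\D/G_1\to\D/G_2$ induced by $F$ identifies $r$ with the projection
$\D/G_2\to T_0$. Thus $[G_0:G_2]=\deg r$ is finite. The boundary map $f$ of
$F$ is $(1+\epsilon)$-quasisymmetric and conjugates $G_1$ to $G_2$.

\medskip
\noindent\emph{The map $f$ is not M\"obius.}
Let $\Omega$ and $\Omega'$ be the white and the black region adjacent to
$l$. On the connected set $\Omega\cup l$, both $F$ and the identity are
lifts of $P$ that fix $z_0$, so $F=id$ there. In the same way $F=\Psi$ on
$\Omega'\cup l$. By (c),
$$
f=id\ \text{ on }\ \overline{\Omega}\cap S^1,\qquad
f=A\ \text{ on }\ \overline{\Omega'}\cap S^1 .
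$$
Each of these two sets has at least three points, since a region adjacent
to $l$ either is a half-plane or has a second boundary geodesic. If $f$
were a M\"obius transformation, we would get $id=f=A$. This is impossible
because $t>0$.
\end{proof}

\begin{remark}
Apart from Lemma \ref{rational}, we used only that $G_0$ is a torsion free
lattice whose quotient contains a simple closed geodesic. Every arithmetic
Fuchsian group has a finite index subgroup of this kind that is represented
by norm one elements of an order in a quaternion algebra. Then $n+\gamma$
is an invertible element of the algebra, so it commensurates the group
\cite[Chapter 8]{MR}, and Lemma \ref{rational} holds again. Hence Theorem 1
holds for every arithmetic Fuchsian group, and Corollary 1 for every
arithmetic surface. This covers the closed arithmetic surfaces, which the
method of \cite{MS} did not reach, without appeal to \cite{KM2}.
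\end{remark}

\section{Conformally distinct covers}

To make the two surfaces distinct we pass to further covers. The next lemma
is a known separability property of free groups (see \cite{RZ}). We include
a proof.

\begin{lemma}\label{free}
Let $G$ be a free group of finite rank and let $a\in G$ be nontrivial.
Suppose that none of $h_1,\dots,h_k\in G$ is conjugate into
$\langle a\rangle$. Then some finite index subgroup $J<G$ contains $a$ and
contains no conjugate of any $h_i$.
\end{lemma}

\begin{proof}
Let $R$ bound the word lengths of $a,h_1,\dots,h_k$. In the Cayley tree
$\mathcal T$ of $G$, choose an edge $e$ on the axis of $a$. Cut $e$ and
$a(e)$ at their midpoints and reglue them crosswise, respecting their
directions. The resulting graph $\mathcal T'$ is the disjoint union of a
tree and a copy of $\mathcal T/\langle a\rangle$.

By residual finiteness, $G$ has a finite index normal subgroup $Q$ with no
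nontrivial element of length at most $10R$. Balls of radius $4R$ in
$\mathcal T$ embed in $\mathcal T/Q$. Perform the same cutting and regluing
in $\mathcal T/Q$. We obtain a finite cover of the bouquet $\mathcal T/G$,
with a loop that reads a conjugate of $a$. The component of this loop, with
a suitable basepoint, defines a finite index subgroup $J$ containing $a$.

Consider a closed path of length at most $R$ in this cover. If it avoids
the two new edges, it is a closed path in $\mathcal T/Q$ and reads the
trivial element. Otherwise it stays in the modified ball of radius $4R$
about an endpoint of $e$. This ball is a subgraph of $\mathcal T'$, so the
path reads a conjugate of a power of $a$. Hence no closed path reads $h_i$,
which means that no conjugate of $h_i$ lies in $J$.
\end{proof}

\begin{proposition}
In Theorem 1 and Corollary 1, the surfaces $M_1=\D/G_1$ and $M_2=\D/G_2$
can be chosen so that they are not conformally equivalent.
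\end{proposition}

\begin{proof}
Start with $G_1$, $G_2$ and $f$ from Section 3. The two groups are free of
finite rank. Write $g'=fgf^{-1}$, and let $L(g)$ be the translation length
of $g$. By the classical theorem of Fricke and Klein, a marked hyperbolic
surface of finite area is determined by the lengths of its closed
geodesics. Since $f$ is not M\"obius, some hyperbolic $a\in G_1$ has
$L(a)\neq L(a')$. By symmetry we may assume that $L(a)<L(a')$.

Only finitely many conjugacy classes of hyperbolic elements $h\in G_1$
satisfy $L(h')\le L(a)$, and none of them contains a power of $a$. By Lemma
\ref{free}, some finite index subgroup $J<G_1$ contains $a$ and misses all
these classes. Then $\D/J$ has a closed geodesic of length at most $L(a)$,
while $\D/fJf^{-1}$ has none. Replace $G_1$ and $G_2$ by $J$ and
$fJf^{-1}$.
\end{proof}

\section{The orbit of the basepoint in $T(\Sol)$}

The punctured solenoid $\Sol$ is the inverse limit of the pointed finite
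covers of $T_0$. We need the following basic facts (see \cite{O},
\cite{PS}). The Teichm\"uller space $T(\Sol)$ is complete in the
Teichm\"uller metric. The modular group $Mod(\Sol)$, that is, the baseleaf
preserving mapping class group, is countable and acts on $T(\Sol)$ by
isometries. A $K$-quasiconformal homeomorphism of $\D$ that conjugates one
finite index subgroup of $G_0$ to another defines an element of
$Mod(\Sol)$. This element moves the basepoint by at most $\log K$, and it
fixes the basepoint only if the boundary map is M\"obius.

\begin{proof}[Proof of Corollary 2]
We follow the Baire category argument of \cite{MS}. The maps $F$ of Section
3 show that the basepoint is not isolated in its orbit. Since $Mod(\Sol)$
acts by isometries, no point of the orbit is isolated. The closure of the
orbit is thus a nonempty complete metric space without isolated points, so
it is uncountable. The orbit itself is countable, and is therefore a proper
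subset of its closure.
\end{proof}

\end{document}
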